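\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}
\title{Projectional entropy and the staircase shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schraudner proved that an extendible, block gluing $\Z^3$ shift of finite
type can have the same entropy as its projection to a two-dimensional
sublattice without being the full extension of that projection. We give a
short proof, replacing his electrical wire shift by a shift with three
symbols and two rules. Extension and gluing are each done by one formula,
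and the example works in $\Z^d$ with an $r$-dimensional sublattice whenever
$2\le r<d$.

We also derive his two positive theorems, for the uniform filling property
and for one-dimensional sublattices, from a single counting argument that
uses no invariant measures.
\end{abstract}

\maketitle

\section{Preliminaries}\label{sec:prelim}

This note gives a simpler proof of Schraudner's result \cite{s} that a
theorem of Johnson, Kass and Madden \cite{jkm} on projectional entropy
fails for two-dimensional sublattices. It also shortens the proofs of the
two positive results in \cite{s}, under the same hypotheses. We begin with
the definitions, which are those of \cite{jkm,s}.

A \emph{$\Z^d$ shift} over a finite alphabet $\A$ is a non-empty, closed,
translation invariant set $X\subseteq\A^{\Z^d}$. For finite
$F\subset\Z^d$ put $\lang_F(X):=\{x|_F\mid x\in X\}$. The
\emph{topological entropy} of $X$ is
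\[
h(X):=\lim_{n\to\infty}n^{-d}\log\abs{\lang_{[1,n]^d}(X)}.
\]
The only fact we take from the literature is the standard one that this
limit exists and does not change if the cubes are formed with respect to
another basis of $\Z^d$. (Any F{\o}lner sequence gives the same limit; see
\cite[Theorem 6.1]{lw}.)

For $1\le r<d$, an \emph{$r$-dimensional sublattice} $L$ is the integer
span of $r$ vectors from a basis of $\Z^d$. The other basis vectors span a
complement $L'$. The projection $X_L:=\{x|_L\mid x\in X\}$ is a $\Z^r$
shift, and $h_L(X):=h(X_L)$ is the \emph{$L$-projectional entropy}. The
\emph{full extension} $(X_L)^{\Z^{d-r}}$ consists of the configurations
that agree on each coset of $L$ with some point of $X$, which may depend on
the coset. It contains $X$, and $X$ is \emph{degenerate} with respect to
$L$ if the two are equal. A cube of side $n$ in the chosen basis is made of
$n^{d-r}$ cubes lying in different cosets of $L$, and in the full extension
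these are filled independently. Therefore
\begin{equation}\label{eq:basic}
h(X)\le h\bigl((X_L)^{\Z^{d-r}}\bigr)=h_L(X).
\end{equation}

We write $e_1,\dots,e_d$ for the standard basis and call $v$ and $v+e_k$
\emph{neighbors}. Distances are measured in the maximum metric. A
\emph{block} is a product $B=\prod_{k=1}^d[a_k,b_k]$ of integer intervals.
A \emph{shift of finite type} (SFT) is given by finitely many forbidden
patterns. A pattern containing no translate of any of them is
\emph{locally valid}, and the SFT is \emph{extendible} if each locally
valid pattern on a block is the restriction of one of its points.

A shift $X$ is \emph{block gluing} \cite{bps} with gap $g$ if, for all
blocks $B_1,B_2$ at distance greater than $g$ and all
$x^{(1)},x^{(2)}\in X$, some point of $X$ agrees with $x^{(i)}$ on $B_i$
for $i=1,2$. It is \emph{block strongly irreducible} \cite{jkm} if the same
holds for blocks of the form $v+[-n,n]^d$. As noted in \cite{s}, these
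conditions are equivalent. Indeed, blocks at distance greater than $g$ are
that far apart in a single coordinate, and they can be enlarged to such
cubes without narrowing the space between them in that coordinate.

Finally, $X$ has the \emph{uniform filling property} (UFP) \cite{rs} with
length $l$ if, for every block $B$ and all $p,y\in X$, some point of $X$
agrees with $p$ on $B$ and with $y$ outside $B+[-l,l]^d$.

\section{Main results on projectional entropy}\label{sec:main}

By \eqref{eq:basic}, a degenerate shift satisfies $h(X)=h_L(X)$. Johnson,
Kass and Madden found a converse in the plane.

\begin{theorem}[{\cite[Theorem 4.1]{jkm}}]\label{thm:jkm}
If an extendible, block strongly irreducible $\Z^2$ SFT $X$ satisfies
$h(X)=h_L(X)$ for a one-dimensional sublattice $L$, then $X=(X_L)^{\Z}$.
\end{theorem}

We will not use this theorem; it is a special case of
Theorem~\ref{thm:line} below. Schraudner \cite[Proposition 2.2]{s} showed
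that its analogue for $\langle e_1,e_2\rangle_\Z\subset\Z^3$ is false. His
counterexample, the electrical wire shift, is built in three stages. He
defines a planar system of seven tiles carrying wires, doubles the blank
tile, and then stacks the planes under an additional vertical rule. To
extend or glue patterns he routes wires around them, with different
routings in even and odd layers. We obtain the same conclusion from a
simpler shift.

\begin{prop}\label{prop:main}
Let $2\le r<d$ and $L=\langle e_1,\dots,e_r\rangle_\Z$. The staircase shift
$S\subset\{-1,0,1\}^{\Z^d}$ of Section~\ref{sec:construction} is an
extendible, block strongly irreducible SFT with
\[
h(S)=h_L(S)=\log 2\qquad\text{and}\qquad S\subsetneq(S_L)^{\Z^{d-r}}.
\]
\end{prop}

For $d=3$ and $r=2$ this is Schraudner's proposition with $S$ in place of
the electrical wire shift. The proof is given in
Section~\ref{sec:construction} and is independent of the rest of the
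present section.

We turn to the positive results. Call a shift $Y$ \emph{patchable} if for
every finite set $F$ there is a finite set $G\supseteq F$ such that, for
all $p,y\in Y$, some point of $Y$ agrees with $p$ on $F$ and with $y$
outside $G$. This weakening of the UFP makes no reference to blocks, so it
is easy to check on a sublattice. Lemma~\ref{lem:count} at the end of the
section shows that equality of the entropies forces degeneracy as soon as
$X_L$ is patchable. In view of \eqref{eq:basic}, patchability of $X_L$ is
thus all that has to be verified in the next two proofs.

\begin{theorem}[{\cite[Theorem 2.3]{s}}]\label{thm:ufp}
For a $\Z^d$ shift $X$ with the UFP and a sublattice $L$ of dimension
$1\le r<d$, the conditions $h(X)=h_L(X)$ and $X=(X_L)^{\Z^{d-r}}$ are
equivalent.
\end{theorem}

\begin{proof}
Given a finite $F\subset L$, take a block $B\supseteq F$ and put
$G:=L\cap(B+[-l,l]^d)$, where $l$ is a filling length. Lift two given
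points of $X_L$ to $X$, apply the UFP on $B$, and restrict the result to
$L$. This shows that $X_L$ is patchable.
\end{proof}

The second theorem was proved by Schraudner together with Pavlov. They
observe that $X_L$ is block gluing. They then use the uniqueness and full
support of the measure of maximal entropy under specification, and the
uniqueness of the measure of maximal entropy on the full extension. We keep
their first observation and need nothing about measures.

\begin{theorem}[{\cite[Theorem 2.5]{s}}]\label{thm:line}
For a block gluing $\Z^d$ shift $X$ and a one-dimensional sublattice $L$,
the conditions $h(X)=h_L(X)$ and $X=(X_L)^{\Z^{d-1}}$ are equivalent.
\end{theorem}

\begin{proof}
Identify $L=\Z w$ with $\Z$. For an interval $I\subset\Z$ let $B(I)$ be the
smallest block containing $\{jw\mid j\in I\}$. Looking at a non-zero
coordinate of $w$, we see that $B(I)$ and $B(I')$ are at least as far apart
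as $I$ and $I'$. So $X_L$ is block gluing with the same gap $g$ as $X$.

Let $F\subseteq[-a,a]$ and $p,y\in X_L$. Put $b:=a+g+1$ and let $N\ge b$.
Glue $y$ on $[-N,-b]$ to $p$ on $[-a,a]$, and then glue the result on
$[-N,a]$ to $y$ on $[b,N]$. Any limit point as $N\to\infty$ agrees with $p$
on $F$ and with $y$ outside $G:=[-a-g,a+g]$. Hence $X_L$ is patchable.
\end{proof}

It remains to prove the lemma. Inserting a missing pattern at many separate
places is a standard way to gain entropy, and the idea is not ours. Close
relatives are \cite[Lemma 2.7]{s}, where the SFT case is attributed to
\cite{qs}, and \cite[Proposition 4.2]{cc}. Applying it to the full
extension is Schraudner's idea, which Prusik \cite{p} carried over to
strongly irreducible shifts on amenable groups. The count below uses the
binomial theorem where \cite{cc,p,s} use an induction.

\begin{lemma}\label{lem:count}
Let $X$ be a $\Z^d$ shift and $L$ an $r$-dimensional sublattice. If $X_L$
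is patchable and $X\ne(X_L)^{\Z^{d-r}}$, then $h(X)<h_L(X)$.
\end{lemma}

\begin{proof}
Put $Z:=(X_L)^{\Z^{d-r}}$. Since $X$ is closed, there is a pattern
$P\in\lang_E(Z)\setminus\lang_E(X)$ on a finite set $E$. We may take
$E=F+W$ with $F\subset L$ and $W\subset L'$ finite. Let $G\subset L$ be the
set that patchability assigns to $F$, and let $Q$ be a cube containing
$G+W$, of side $m$ say. By patching the cosets $w+L$, $w\in W$, separately,
we can change any point of $Z$ inside $Q$ so that it stays in $Z$ and shows
$P$ on $E$. The same holds for $t+Q$ and $t+E$, for every $t\in\Z^d$.

Cut $C:=[1,Nm]^d$ into $N^d$ translates of $Q$, called cells. Let
$U\in\lang_C(X)$ and let $J$ be a set of cells. Extend $U$ to a point of
$X$, insert $P$ into the cells of $J$ one after another, and restrict to
$C$. This gives a pattern $U^J\in\lang_C(Z)$ that agrees with $U$ on all
other cells. As $P$ does not occur in $X$, we can read off $J$ from $U^J$:
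it is the set of cells $t+Q$ for which $U^J$ shows $P$ on $t+E$. For fixed
$J$, the map $U\mapsto U^J$ is at most $K^{\abs J}$-to-one, where
$K:=\abs{\A}^{m^d}$. Consequently
\[
\abs{\lang_C(Z)}\ \ge\ \sum_J K^{-\abs J}\,\abs{\lang_C(X)}
\ =\ (1+K^{-1})^{N^d}\,\abs{\lang_C(X)}.
\]
Letting $N\to\infty$ gives $h_L(X)=h(Z)\ge h(X)+m^{-d}\log(1+K^{-1})$.
\end{proof}

\section{The construction of the staircase shift $S$}
\label{sec:construction}

The \emph{staircase shift} $S$ is the SFT of all
$x\in\{-1,0,1\}^{\Z^d}$ that obey two rules.
\begin{itemize}
\item[(A)] The symbols $1$ and $-1$ never occupy neighboring sites.
\item[(B)] If $x_v=1$, then $x_{v+e_1}=1$ or $x_{v+e_2}=1$.
\end{itemize}
Thus every $1$ starts an infinite staircase of $1$s. A pattern on a block
$B$ is locally valid if it obeys (A) for all neighbors in $B$ and obeys (B)
whenever $v$, $v+e_1$ and $v+e_2$ all lie in $B$.

Neither rule is new. Rule (A) is the lattice Widom--Rowlinson constraint
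\cite{lg}, and (B) is the condition describing infinite paths in oriented
percolation. The plan of letting a full shift carry all the entropy, while
the other symbols form paths that cannot end, is taken from \cite{s}; see
also the meandering streams shift of \cite[Appendix C]{bps}. The count in
Step~\ref{step:entropy} is the ``corner condition'' argument of \cite{s}.
What the combination of (A) and (B) adds is that no path ever has to be
routed. We extend a pattern by repeating its boundary, and we glue two
patterns by filling the space around them with $1$s.

\begin{step}[$S$ is extendible]\label{step:extend}
Let $P$ be locally valid on $B=\prod_k[a_k,b_k]$. Let $c\colon\Z^d\to B$ be
the usual retraction, $c(v)_k:=\min(\max(v_k,a_k),b_k)$, and put
\[
x_v:=P_{c(v)}.
\]
Then $x|_B=P$. Since $c(v+e_k)$ is either $c(v)$ or $c(v)+e_k$, the
configuration $x$ obeys (A). If $c(v+e_k)=c(v)$ for some $k\in\{1,2\}$,
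then $x_{v+e_k}=x_v$, so (B) holds at $v$. Otherwise $c$ maps
$v,\,v+e_1,\,v+e_2$ to the sites $c(v),\,c(v)+e_1,\,c(v)+e_2$ of $B$, where
$P$ obeys (B). Hence $x\in S$.
\end{step}

\begin{step}[$S$ is block gluing with gap $3$]\label{step:glue}
Let $x^{(1)},x^{(2)}\in S$ and let $B_1,B_2$ be blocks at distance greater
than $3$. The blocks $D_i:=B_i+[-1,1]^d$ are then at distance at least $2$.
Put $D:=D_1\cup D_2$ and
\[
z_v:=\begin{cases}
x^{(i)}_v & \text{if } v\in B_i,\\
\max\bigl(x^{(i)}_v,0\bigr) & \text{if } v\in D_i\setminus B_i,\\
1 & \text{if } v\notin D.
\end{cases}
\]
Within $D_i$, the configurations $z$ and $x^{(i)}$ have their $1$s at the
same sites. Each $-1$ of $z$ is a $-1$ of some $x^{(i)}$ lying in $B_i$,
and its neighbors lie in $D_i$. So $z$ obeys (A).

For (B), let $z_v=1$. If $v\in D_i$, then $x^{(i)}_v=1$, so
$x^{(i)}_{v+e_k}=1$ for some $k\in\{1,2\}$. The site $v+e_k$ lies in $D_i$
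or outside $D$, and in both cases $z_{v+e_k}=1$. If $v\notin D$, it
suffices to show that $v+e_1$ or $v+e_2$ is outside $D$. These two sites
are at distance $1$, so if both were in $D$ they would lie in the same
block $D_i$. That block would then contain their coordinatewise minimum
$v$, a contradiction. Hence $z\in S$.
\end{step}

\begin{step}[$S$ has equal entropies and is not degenerate]
\label{step:entropy}
Let $L=\langle e_1,\dots,e_r\rangle_\Z$ with $2\le r<d$. In a point of $S$,
the symbols at $v+e_1$ and $v+e_2$ leave at most two choices at $v$: if one
of them is $1$, then (A) excludes $-1$, and otherwise (B) excludes $1$. To
count the patterns on $[1,n]^r\subset L$, first fill the sites with $v_1=n$
or $v_2=n$, and then fill the others in order of decreasing $v_1+v_2$. This
gives
\[
\abs{\lang_{[1,n]^r}(S_L)}\le 3^{2n^{r-1}}\,2^{n^r},
\]
so $h_L(S)\le\log2$. Since $S$ contains $\{-1,0\}^{\Z^d}$, inequality
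\eqref{eq:basic} yields
\[
\log 2\le h(S)\le h_L(S)\le\log 2.
\]

The constant configurations $1$ and $-1$ both belong to $S$. So the
configuration equal to $1$ on $L$ and to $-1$ elsewhere belongs to
$(S_L)^{\Z^{d-r}}$. It violates (A), and therefore
$S\subsetneq(S_L)^{\Z^{d-r}}$. This completes the proof of
Proposition~\ref{prop:main}.\qed
\end{step}

\begin{rem}
The last paragraph applies to an arbitrary sublattice. Thus $S$, like the
electrical wire shift, is degenerate with respect to no sublattice at all.
\end{rem}

\begin{rem}
Rule (B) involves three sites, whereas the electrical wire shift has
nearest-neighbor rules. The same proof gives a nearest-neighbor example.
Use the symbols $0,-1,-2$ and two arrows, pointing in the directions $e_1$
and $e_2$. Require that no arrow has a negative neighbor and that every
arrow points at a neighbor carrying an arrow. Step~\ref{step:extend} works
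because every symbol may be placed next to itself in every direction. In
Step~\ref{step:glue}, replace the negative symbols in $D_i\setminus B_i$ by
$0$, and give each $v\notin D$ an arrow pointing at a site outside $D$; we
showed that $v+e_1$ or $v+e_2$ is such a site. In Step~\ref{step:entropy}
the symbol at $v$ is $0$ or an arrow if there is an arrow at $v+e_1$ or
$v+e_2$, and it is one of $0,-1,-2$ otherwise. Since the full shift on
$\{0,-1,-2\}$ is a subsystem, both entropies equal $\log3$. Placing one
arrow symbol on all of $L$ and $-1$ elsewhere again shows that the shift is
not degenerate.
\end{rem}

\end{document}
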